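\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\D}{\mathfrak D}
\newcommand{\M}{\mathfrak M}
\newcommand{\Ph}{\mathfrak P}
\newcommand{\E}{\mathfrak E}
\newcommand{\F}{\mathfrak F}
\newcommand{\mb}{\mathfrak b}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vac}{|0\rangle}
\newcommand{\tw}{|[P]\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc On Multipletons and Physical States in\\[8pt] Non-compact WZW Models}

\vspace{25pt}
{\sc\large Abstract}
\end{center}

\noindent We study the sectors of the $\widehat{\so}(2,D-1)$ WZW model obtained by $P$ units of spectral flow, for all $D\geq4$ and all $P$. At the subcritical level $-(D-3)/2$ we impose covariant physical-state conditions: the currents and one four-form composite must have poles of order at most $P$. For $D\geq5$ the solutions form exactly the $P$th tensor power of the scalar singleton. For $D=4$ pairs of spinor singletons appear as well. At an arbitrary complex level, we prove that the non-negative modes generate from the flowed vacuum the fusion product of $P$ scalar lowest-weight spaces. For this flow, this extends the Fourier--Littelmann theorem to non-integrable levels, including those of the higher-order singletons. We also show that the extended model, which contains all products of scalar and spinor singletons, exists in every even dimension.

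\tableofcontents

\section{\sc Introduction}

Particles in anti-de Sitter spacetime can be built from singletons. Two scalar singletons $\D_0$ give the massless fields of all integer spins \cite{FF,Vas}, and higher tensor powers give massive fields. Motivated by the partonic description of branes \cite{ES}, Engquist, Sundell and Tamassia \cite{EST} proposed that all these composites sit inside one current algebra, $\widehat{\so}(2,D-1)$ at the level
\begin{equation}
k=-\epsilon_0\ ,\qquad \epsilon_0=\frac{D-3}{2}\ .
\end{equation}
The number of constituents is to be the amount $P$ of spectral flow. They exhibited the composites for $|P|\leq2$ in any dimension, and for all $P$ in $D=4$, where there is a realization by symplectic bosons. The general case was left as an expectation. The flowed modules also contain many unwanted states, and how to remove them was left open. Spinor singletons were included only in $D=4$.

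The closest later development in string theory is due to Gaberdiel and Gopakumar \cite{GG}. In a free-field model for $\mathfrak{psu}(2,2|4)$ they postulate that only certain ``wedge'' oscillators are physical, and obtain cyclic tensor powers of the singleton. This prescription is formulated in terms of twistor oscillators, which are available only in special dimensions.

On the mathematical side, the defining ideals of the subcritical algebras are known \cite{Perse,Jin}. At non-negative integer level, Fourier and Littelmann \cite{FL} showed that the Demazure module generated from a flowed vacuum is a fusion product, in the sense of Feigin and Loktev \cite{FLok}, of finite-dimensional representations. At non-integrable admissible levels, Li and Milas \cite{LM} recently determined which principal subspaces of the unflowed vacuum module have relations. For $\mathfrak{sp}(4)$ at levels in $-\frac12+\Z_{\geq0}$ they found all the relations and an Andrews--Gordon character, using jets of a quadric. That is the nearest precedent for our Section 3, whose $D=4$, $P\to\infty$ limit is closely related to their result.

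In this paper we work in general dimension, with the currents $M_{AB}(z)$ and the composite $W_{ABCD}=M_{[AB}M_{CD]}$. We call a state $v$ in the $P$-twisted sector \emph{physical} if
\begin{equation}\label{intro}
z^PM_{AB}(z)\,v\quad\text{and}\quad z^PW_{ABCD}(z)\,v\quad\text{are regular at } z=0\ .
\end{equation}
We prove three results.
\begin{itemize}
\item At every complex level $k$, the non-negative modes generate from the $P$-twisted vacuum the fusion product of $P$ scalar representations of lowest energy $-k$ (Theorem~\ref{T1}). At $k=-\epsilon_0$ this gives the expected copy of $\D_0^{\otimes P}$ for all $D$ and $P$. At the levels $1-\epsilon_0,\,2-\epsilon_0,\dots$ that are not integrable, it gives the tensor powers of the higher-order singletons \cite{BG}.
\item At $k=-\epsilon_0$ and $D\geq5$, this copy of $\D_0^{\otimes P}$ is the \emph{complete} solution of \eqref{intro}. In $D=4$ the same conditions select the even part of the oscillator space of \cite{EST} (Theorem~\ref{T2}).
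\item In every even dimension there is an extended model whose $P$-twisted sector contains $(\D_0\oplus\D_{1/2})^{\otimes P}$, where $\D_{1/2}$ is the spinor singleton (Theorem~\ref{T3}).
\end{itemize}
These are statements about chiral representations. We impose \eqref{intro} and do not derive it from a gauged action. We take $P\geq1$ throughout. The automorphism reversing the sign of the energy gives the results for anti-singletons.

The plan is as follows. Section 2 collects the finite-dimensional input. Section 3 treats arbitrary levels, Section 4 solves the physical-state conditions, and Section 5 adds the spinors. We conclude in Section 6. Two lemmas are derived in the Appendix.

\section{\sc Singletons and Their Fusion Products}

\subsection{\sc Scalar Lowest-Weight Spaces}

Put $d=D-1\geq3$, so that $\epsilon_0=d/2-1$, and let $\g$ be the complexification of $\so(2,d)$. We use the compact basis of \cite{EST}, writing $x_r=L^+_r$, $y_r=L^-_r$ and $J_{rs}=-iM_{rs}$ for $r,s=1,\dots,d$. Then
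\begin{equation}
[E,x_r]=x_r\ ,\quad [E,y_r]=-y_r\ ,\quad [J_{rs},x_p]=\delta_{sp}x_r-\delta_{rp}x_s\ ,\quad [y_r,x_s]=2\delta_{rs}E-2J_{rs}\ .
\end{equation}
The energy $E$ and the rotations $J_{rs}$ span a subalgebra $\mk$. We also use a light-cone basis $r=(+,-,i)$, in which $x\cdot x=2x_+x_-+x_ix_i$.

The Harish-Chandra module on a scalar ground state of energy $\nu\in\C$ is $\C[x]$. On $(x\cdot x)^j$ times a harmonic polynomial of degree $m$, its contravariant form is a positive multiple of the Pochhammer product $(\nu)_{m+j}(\nu-\epsilon_0)_j$ \cite{FK}. There are therefore three possibilities for the irreducible quotient $\D(\nu)$:
\begin{enumerate}
\item[(i)] $-\nu\in\Z_{\geq0}$, and $\D(\nu)$ is finite-dimensional;
\item[(ii)] $\nu=d/2-\ell$ with $\ell\in\Z_{\geq1}$ and $-\nu\notin\Z_{\geq0}$, and $\D(\nu)=\C[x]/((x\cdot x)^\ell)$;
\item[(iii)] $\D(\nu)=\C[x]$, for all other $\nu$.
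\end{enumerate}
Case (ii) is the singleton of order $\ell$, and $\ell=1$ gives $\D_0=\D(\epsilon_0)$. The space $\D(\nu)$ is unitary for $\nu\geq\epsilon_0$.

\subsection{\sc Fusion Products}

Choose distinct points $z_1,\dots,z_P$, and let $X_n=X\otimes t^n\in\g[t]$ act on $\D(\nu)^{\otimes P}$ as $\sum_jz_j^nX^{(j)}$. By the Vandermonde formula, the product of the ground states is cyclic for
\begin{equation}
R_P=\C[x_{r,n}:\ 0\leq n<P]\ .
\end{equation}
Thus $\D(\nu)^{\otimes P}=R_P/K$, where $K$ is generated by the relations of the $P$ factors.

Give $X_n$ \emph{degree} $n$. This filters the tensor product by $\g$-submodules, and the associated graded $\g[t]$-module is the fusion product \cite{FLok}
\begin{equation}
\D(\nu)^{*P}=R_P/K^{\rm top}\ .
\end{equation}
Here $K^{\rm top}$ is spanned by the highest-degree parts of the elements of $K$. The cyclic vector $v$ of the fusion product obeys
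\begin{equation}\label{cyc}
y_{r,n}v=J_{rs,n}v=(E_n-P\nu\delta_{n,0})v=0\quad(n\geq0)\ ,\qquad x_{r,n}v=0\quad(n\geq P)\ .
\end{equation}
If the tensor power is completely reducible, for instance if $\D(\nu)$ is unitary, then it is isomorphic to $\D(\nu)^{*P}$ as a $\g$-module.

\subsection{\sc Jets of the Null Cone}

Relabel the generators of $R_P$ as $\xi_a=x_{P-1-a}$, and put
\begin{equation}
\xi(z)=\sum_{a\geq0}\xi_az^a\ ,\qquad q(z)=\xi(z)\cdot\xi(z)=\sum_{a\geq0}q_az^a\ ,\qquad u=\xi_{+,0}\ .
\end{equation}
Define $B_P=\C[q_0,\dots,q_{P-1}]$ and $A_P=R_P/(q_0,\dots,q_{P-1})$. Then $Q_P={\rm Spec}\,A_P$ is the space of null curves $\xi(z)$ modulo $z^P$. Let $Q_P^\circ$ be the open subset where $\xi_0\neq0$.

\begin{lemma}\label{L1}
(a) The $q_a$, $a<P$, form a regular sequence, so $R_P$ is free over $B_P$. The ring $A_P$ is a domain.

(b) The group $SO(d,\C[z]/z^P)$ is transitive on $Q_P^\circ$. Together with the rescalings of $\xi(z)$ by units, it is transitive on $\{q_0\neq0\}\subset{\rm Spec}\,R_P$.

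(c) For $d\geq4$ the ring of regular functions on $Q_P^\circ$ is $A_P$. For $d=3$ it is the ring of even polynomials in $2P$ variables of energy $\frac12$.
\end{lemma}

These are elementary instances of the theory of jet schemes \cite{Mus}. A derivation is given in the Appendix.

\section{\sc On Twisted Sectors at Arbitrary Level}

\subsection{\sc The Multipleton Subspace}

We normalize the level by $[E_m,E_n]=km\delta_{m+n,0}$. Let $L_k$ be the irreducible graded vacuum module, and put $\nu=-k$. The spectral flow $\Omega_PN$ of a module $N$ is the same vector space with the action
\begin{equation}\label{flow}
x_{r,n}\mapsto x_{r,n-P}\ ,\quad y_{r,n}\mapsto y_{r,n+P}\ ,\quad E_n\mapsto E_n+P\nu\delta_{n,0}\ ,\quad J_{rs,n}\mapsto J_{rs,n}\ .
\end{equation}
The $P$-twisted sector is $\widehat\D_{[P]}=\Omega_PL_k$. In it the vacuum becomes a state $\tw$ obeying \eqref{cyc}. We define the \emph{multipleton subspace}
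\begin{equation}
\M_{[P]}=U(\g[t])\tw=R_P/I_P\ ,
\end{equation}
where $I_P$ is the annihilator of $\tw$ in $R_P$. Away from the critical level, the degree on $\M_{[P]}$ is $kP^2/2-L_0$.

\begin{theorem}\label{T1}
For all $D\geq4$, $k\in\C$ and $P\geq1$, and any distinct $z_1,\dots,z_P$,
\begin{equation}
\M_{[P]}\simeq\D(-k)^{*P}
\end{equation}
as graded $\g[t]$-modules. In particular, the fusion product does not depend on the points. For real $k\leq-\epsilon_0$ we have $\M_{[P]}\simeq\D(-k)^{\otimes P}$ as $\g$-modules.
\end{theorem}

Both sides are generated by a vector obeying \eqref{cyc}, so we need only prove $I_P=K^{\rm top}$. We first show that $K^{\rm top}\subset I_P$. We then show that $R_P/I_P$ has the same dimension as $\D(\nu)^{\otimes P}$ at each energy.

In the unflowed picture $\xi_a$ acts on $L_k$ as $x_{-1-a}$, for every $P$. Hence $I_P=I\cap R_P$, where $I$ is the annihilator of $\vac$ in $\C[\xi_0,\xi_1,\dots]$.

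\subsection{\sc Relations Inherited from the Tensor Product}

The space $\M_{[1]}$ is annihilated by $t\g[t]$. A proper $\g$-submodule of it would therefore generate a proper graded submodule of $\widehat\D_{[1]}$. It follows that
\begin{equation}\label{one}
\M_{[1]}=\D(\nu)\ .
\end{equation}
The translation operator preserves $I$ and acts as a derivation, whose exponential sends $\xi_0$ to $\xi(z)$. So every relation $g(x)=0$ of $\D(\nu)$ implies $g(\xi(z))=0$ modulo $I$.

Complete $\C[\xi_0,\xi_1,\dots]/I$ with respect to the grading in which $\xi_a$ has weight $a$. Put $f(z)=\prod_j(z-z_j)$, and map $R_P$ to the completion by
\begin{equation}
x^{(j)}\longmapsto\xi(z_j)/f'(z_j)\ .
\end{equation}
The relations of $\D(\nu)$ are homogeneous, so this map kills $K$. The sum $\sum_jz_j^m/f'(z_j)$ vanishes for $0\leq m<P-1$ and equals $1$ for $m=P-1$. Therefore
\begin{equation}
x_n=\sum_jz_j^nx^{(j)}\longmapsto\xi_{P-1-n}+\text{terms of higher weight}\ .
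\end{equation}
For $g\in K$ of definite energy, the component of lowest possible weight in the image of $g$ is thus $g^{\rm top}$, which must vanish modulo $I$. This proves $K^{\rm top}\subset I_P$.

\subsection{\sc Absence of Further Relations}

The ideal $I_P$ is stable under $\mk[t]$, which acts by $X_n\xi(z)=z^nX\xi(z)$. It is therefore stable under the groups in Lemma~\ref{L1}(b). We go through the three cases of Section 2.1.

\medskip\noindent{\it Case (i).} Here $\M_{[P]}$ is the level $k$ Demazure module attached to $P$ times the minuscule coweight $E$. By \cite{FL}, the Demazure module of a sum of dominant coweights is, as a $\g$-module, the tensor product of those of the summands. With \eqref{one}, this gives the required dimensions.

\medskip\noindent{\it Case (iii).} Suppose $I_P\neq0$. Its zero set is a proper closed invariant subset, so it misses the dense orbit $\{q_0\neq0\}$. By the Nullstellensatz a power of $q_0$ lies in $I_P$, and hence in $I_1$. But $I_1=0$ by \eqref{one}. Thus $I_P=0$, as required.

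\medskip\noindent{\it Case (ii).} Now $k=\ell-d/2$, and $q(z)^\ell=0$ modulo $I$. We compare $q(z)$ with the raising current $e(z)$ of $\widehat\msl(2)$ at level $\ell-1$. Let $\mb_P$ be the kernel of
\begin{equation}
B_P\longrightarrow L_{\ell-1}(\msl(2))\ ,\qquad q_{a_1}\cdots q_{a_m}\longmapsto e_{-1-a_1}\cdots e_{-1-a_m}\vac\ .
\end{equation}
We use two known facts about this integrable module. First, the polynomial relations among the $e_{-1-a}$ on the vacuum are generated by the coefficients of $e(z)^\ell$ \cite{FS}. Hence $\mb_P\subset I_P$. Second, $B_P/\mb_P$ is a Demazure module. If $q_a$ is counted by $Yw^a$, its Hilbert series is \cite{FeFe,FL}
\begin{equation}\label{chi}
\chi_{\ell,P}(Y,w)=\sum_{P=n_0\geq n_1\geq\dots\geq n_{\ell-1}\geq0}\ \prod_{j=1}^{\ell-1}Y^{n_j}w^{n_j(n_j-1)}\binom{n_{j-1}}{n_j}_w\ ,
\end{equation}
with Gaussian binomial coefficients. In particular $\chi_{\ell,P}(Y,1)=(1+Y+\dots+Y^{\ell-1})^P$.

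By Lemma~\ref{L1}(a), the ring $\bar R=R_P/\mb_PR_P$ has energy generating function
\begin{equation}
\frac{(1-s^2)^P}{(1-s)^{dP}}\,\chi_{\ell,P}(s^2,1)=\left(\frac{1-s^{2\ell}}{(1-s)^d}\right)^P ,
\end{equation}
which is that of $\D(\nu)^{\otimes P}$. It remains to show that the image $\bar I$ of $I_P$ in $\bar R$ vanishes. For this we use the following lemma, derived in the Appendix.

\begin{lemma}\label{L2}
In case (ii), if $\beta\in B_P$ and $\beta u^n\in I_P$ for some $n$, then $\beta\in\mb_P$.
\end{lemma}

Suppose $\bar I\neq0$. The $q_a$ are nilpotent in $\bar R$, so $\bar I$ contains a non-zero element killed by all of them. By freeness, the elements of $\bar R$ with this property form $\Sigma\otimes A_P$, where $\Sigma$ is the socle of $B_P/\mb_P$. The group $SO(d,\C[z]/z^P)$ acts trivially on $\Sigma$.

The submodule $\bar I\cap(\Sigma\otimes A_P)$ is invariant. It is also non-zero on $Q_P^\circ$, because $A_P$ is a domain. Since $Q_P^\circ$ is a single orbit, the submodule restricts there to $\Sigma'\otimes\mathcal O$ for a fixed non-zero subspace $\Sigma'\subset\Sigma$. Restricting further to $\{u\neq0\}$, we find $\beta u^n\in I_P$ for some $n$ and some $\beta\notin\mb_P$. This contradicts Lemma~\ref{L2}. Hence
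\begin{equation}\label{pres}
\M_{[P]}=R_P/\mb_PR_P\ ,\qquad\text{and}\qquad\M_{[P]}=A_P\quad\text{for }k=-\epsilon_0\ .
\end{equation}
This completes the proof of Theorem~\ref{T1}.

\subsection{\sc Characters and the Cyclic Projection}

The relation $q_a$ has degree $2P-2-a$. In case (ii), for $g\in SO(d)$, we therefore obtain
\begin{equation}\label{char}
{\rm Tr}_{\M_{[P]}}\,g\,s^{E_0-P\nu}w^{\deg}=\chi_{\ell,P}(s^2w^{2P-2},w^{-1})\,\frac{\prod_{n=P-1}^{2P-2}(1-s^2w^n)}{\prod_{n=0}^{P-1}\det(1-sw^ng)}\ .
\end{equation}
For the ordinary singleton, $\chi_{1,P}=1$. If moreover $P=2$, the formula assigns degree $m$ to the massless field of spin $m$, in agreement with \cite{EST}.

For $P\geq3$ the vector ground states $x_{r,n}\tw$, $1\leq n<P$, have the same space-time quantum numbers but different values of $L_0$. The prescription suggested in \cite{EST}, which keeps only the minimal $L_0$ for given quantum numbers, would thus discard part of the tensor power.

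Finally, take $z_j=\zeta^j$ with $\zeta=e^{2\pi i/P}$. The cyclic shift of the factors multiplies $x_n$ by $\zeta^{-n}$ and fixes the ground state. Hence, for real $k\leq-\epsilon_0$,
\begin{equation}
\{v\in\M_{[P]}:\ e^{2\pi i\deg/P}v=v\}\simeq\big(\D(-k)^{\otimes P}\big)^{\Z_P}\ .
\end{equation}
This is the analogue, in any dimension, of the single-trace condition of \cite{GG}.

\section{\sc Physical States at the Subcritical Level}

\subsection{\sc The Physical-State Conditions}

From now on $k=-\epsilon_0$. The modes of the four-form are
\begin{equation}
W_{ABCD,n}=\sum_{m\in\Z}M_{[AB,m}M_{CD],n-m}\ .
\end{equation}
The two factors in each term commute, since their indices are distinct. The solutions of \eqref{intro} form the space
\begin{equation}\label{phys}
\Ph_{[P]}=\{v\in\widehat\D_{[P]}:\ M_{AB,n}v=0\ (n\geq P)\ ,\ \ W_{ABCD,n}v=0\ (n\geq P-1)\}\ .
\end{equation}

\begin{theorem}\label{T2}
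For $D\geq5$ and all $P\geq1$,
\begin{equation}
\Ph_{[P]}=\M_{[P]}\simeq\D_0^{\otimes P}\ .
\end{equation}
For $D=4$, $\Ph_{[P]}$ is the part of $(\D_0\oplus\D_{1/2})^{\otimes P}$ with an even number of spinor factors.
\end{theorem}

We first check that $\M_{[P]}\subset\Ph_{[P]}$. The states killed by $t^P\g[t]$ form a $\g[t]$-module. On it, for $n\geq P-1$, only the terms with $0\leq m\leq n$ contribute to $W_n$, and $[X_j,W_n]=({\rm ad}_XW)_{n+j}$ for $j\geq0$. Hence $\Ph_{[P]}$ is a $\g[t]$-module, and it suffices to show $W_n\tw=0$.

If $W$ has at least three spatial indices, each term contains a non-negative mode of $J$, which kills $\tw$. The remaining states $W_{0'0rs,n}\tw$ lie in $\M_{[P]}$, have the energy of $\tw$, and transform as a two-form. The only state of this energy is the scalar $\tw$, so they vanish.

For the converse we show that the constraints, together with the null vector, force a physical state to be a function on $Q_P^\circ$.

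\subsection{\sc First-Order Equations}

We pass to the unflowed picture, regarding $\Ph=\Ph_{[P]}$ and $\M=\M_{[P]}$ as subspaces of $L_k$. For $v\in\Ph$, the conditions \eqref{phys} and the flow \eqref{flow} give:
\begin{itemize}
\item $x(z)v=\xi(z)v$ is regular;
\item $J_nv=E_nv=0$ for $n\geq P$;
\item $(x_rJ_{sp}+x_sJ_{pr}+x_pJ_{rs})(z)\,v$ is regular.
\end{itemize}
The field $x\cdot x$ vanishes on $L_k$. So $\Ph$ is a module over $A_P$, with a compatible action of $\mk[t]$.

For $X\in\mk$, the singular part of the normal-ordered product $(Xx)(z)v$ is that of $\xi(z)\sum_{n\geq0}z^{-n-1}X_nv$. The third condition therefore reads
\begin{equation}\label{eqW}
\sum_{a\geq0}\big(\xi_{r,a}J_{sp,m+a}+\xi_{s,a}J_{pr,m+a}+\xi_{p,a}J_{rs,m+a}\big)v=0\ ,\qquad m\geq0\ .
\end{equation}

A second equation comes from the fact that $\mk\subset\g$ is a conformal embedding at this level \cite{AKMPP}:
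\begin{equation}\label{sug}
T=T_\mk\equiv-\frac1{2\epsilon_0}\Big(\tfrac12(J_{rs}J_{rs})+(EE)\Big)\ .
\end{equation}
Indeed, $T_\mk$ gives $x_r$ and $y_r$ the weight $((d-1)-1)/2\epsilon_0=1$. The state of $T-T_\mk$ is then killed by all positive current modes, and so vanishes in $L_k$.

Computing $L_{-1}x_{s,-1}\vac$ from \eqref{sug} gives $\epsilon_0\partial x_s=(J_{sr}x_r)-(Ex_s)$. The left-hand side is regular on $v$, so
\begin{equation}\label{eqV}
\sum_{a\geq0}\big(\xi_{r,a}J_{sr,m+a}-\xi_{s,a}E_{m+a}\big)v=0\ ,\qquad m\geq0\ .
\end{equation}

\subsection{\sc Solution of the Constraints}

The operator $u=x_{+,-1}$ is injective on $L_k$. To see this, note that the states killed by a power of $u$ form a submodule, because ${\rm ad}_u$ is locally nilpotent. By \eqref{one} this submodule does not contain $\vac$, so it is zero. We may therefore embed $\Ph$ in its localization $\Ph[u^{-1}]$.

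Define elements $\lambda_n$ and $\mu_{i,n}$ of $A_P[u^{-1}]$ by
\begin{equation}
\log\frac{\xi_+(z)}{u}=\sum_{n=1}^{P-1}\lambda_nz^n\ ,\qquad\frac{\xi_i(z)}{\xi_+(z)}=\sum_{n=0}^{P-1}\mu_{i,n}z^n\qquad{\rm mod}\ z^P\ .
\end{equation}
The operators $E_n$ ($1\leq n<P$) and $J_{+i,n}$ ($0\leq n<P$) commute with each other and with $u$, and they act locally nilpotently. Their commutators with $\lambda$ and $\mu$ are those of $\partial/\partial\lambda_n$ and $\partial/\partial\mu_{i,n}$.

By the algebraic Stone--von Neumann theorem, $\Ph[u^{-1}]$ is generated over $\C[\lambda,\mu]$ by the joint kernel of these operators. It is thus generated over $A_P[u^{-1}]$ by the states $v\in\Ph$ with
\begin{equation}\label{gauge}
E_nv=0\quad(n\geq1)\ ,\qquad J_{+i,n}v=0\quad(n\geq0)\ .
\end{equation}

We claim that such a state lies in $\M$. We may assume $E_0v=Nv$. Consider the component $s=+$ of \eqref{eqV}, and the components $(+,i,j)$ and $(+,-,i)$ of \eqref{eqW}. Using \eqref{gauge}, they become
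\begin{align}
\sum_a\xi_{+,a}(J_{+-}-E)_{m+a}v&=0\ ,\\
\sum_a\xi_{+,a}J_{ij,m+a}v&=0\ ,\\
\sum_a\big(\xi_{+,a}J_{-i,m+a}+\xi_{i,a}J_{+-,m+a}\big)v&=0\ .
\end{align}
The sums are finite and $u=\xi_{+,0}$ is injective, so we can solve by descending induction on $m$. The first two equations give $J_{+-,m}v=E_mv$ and $J_{ij,m}v=0$ for all $m\geq0$. In particular $J_{+-,m}v=0$ for $m\geq1$. The third equation then gives $J_{-i,m}v=0$ for $m\geq1$.

Thus $v$ is killed by $t\mk[t]$, and it is a highest-weight vector of $\so(d)$ with weight $(N,0,\dots,0)$. From \eqref{sug},
\begin{equation}
L_0v=\frac{N(N+d-2)-N^2}{2\epsilon_0}\,v=Nv\ .
\end{equation}
Each creation operator raises $E_0$ by at most $1$ and $L_0$ by at least $1$. A state with $L_0=E_0$ is therefore a polynomial in the $x_{r,-1}$ acting on $\vac$, which proves the claim.

It follows that for every $v\in\Ph$ there is an $n$ with $u^nv\in\M=A_P$. By rotational invariance the same holds for every null component $u'$ of $\xi_0$. The fractions $(u'^nv)/u'^n$ agree in the fraction field of $A_P$, and the sets $\{u'\neq0\}$ cover $Q_P^\circ$. We obtain inclusions, compatible with the energy grading,
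\begin{equation}\label{sandwich}
A_P=\M\ \subset\ \Ph\ \subset\ \mathcal O(Q_P^\circ)\ .
\end{equation}
For $d\geq4$ the two ends coincide by Lemma~\ref{L1}(c). This proves Theorem~\ref{T2} for $D\geq5$.

\subsection{\sc The Case $D=4$}

Here $L_{-1/2}$ is the even part of the Fock space of four symplectic bosons $a_\alpha$ \cite{FeFr}. In the $P$-twisted sector, the modes $a_{\alpha,n}$ with $|n|\leq(P-1)/2$ generate from $\tw$ a Fock space ${\cal F}_{[P]}\simeq(\D_0\oplus\D_{1/2})^{\otimes P}$ \cite{EST}. It has $2P$ creation operators of energy $\frac12$, and it is killed by the modes with $n>(P-1)/2$.

The currents are bilinear in the bosons, so $M_{AB,n}$ kills ${\cal F}_{[P]}$ for $n\geq P$. The four-form is an $\so(5)$ vector of weight $2$, and the only such field is the traceless part of $a_{[\alpha}\partial a_{\beta]}$. Hence $W_n$ is proportional to the traceless part of
\begin{equation}
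\sum_{m+m'=n}(m-m')\,a_{[\alpha,m}\,a_{\beta],m'}\ ,
\end{equation}
in which the ordering is immaterial. For $n\geq P-1$, each term either contains a mode above $(P-1)/2$ or has $m=m'$. So $W_n$ kills ${\cal F}_{[P]}$ as well.

The even part of ${\cal F}_{[P]}$ is therefore physical. By Lemma~\ref{L1}(c) it saturates the upper bound in \eqref{sandwich}. This completes the proof of Theorem~\ref{T2}. The special behavior of $D=4$ is thus due to the failure of $Q_P$ to be normal when $d=3$ and $P\geq2$.

The conditions on $W$ cannot be dropped in general. For $P=2$, the unflowed state
\begin{equation}
v=(x_{1,-1}J_{23,-1}+x_{2,-1}J_{31,-1}+x_{3,-1}J_{12,-1})\vac
\end{equation}
obeys the linear conditions in \eqref{phys}. Since $J_{23,1}v=-(k+2)x_{1,-1}\vac$, it is non-zero for $D\neq7$. It then lies outside $\M$, because $E_1$ kills $v$ but no non-zero combination of the $x_{r,-2}\vac$. In $D=4$ it is the massless pseudo-scalar of \cite{EST}.

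\section{\sc The Extended Model in Even Dimensions}

\subsection{\sc The Spinor Sector}

Let $D$ be even. Per\v se \cite{Perse} proved that the vertex algebra $L_{-\epsilon_0}$ has exactly two irreducible modules with finite-dimensional $L_0$-eigenspaces. They are the vacuum module and the module $S$ built on the finite-dimensional spinor of $\g$.

In $\Omega_1S$, the spinor components of unflowed energy $\frac12$ are killed by $t\g[t]$ and by $y_{r,0}$. They form an $\so(d)$ spinor of energy $\epsilon_0+\frac12$. By the argument leading to \eqref{one}, they generate the irreducible spinor singleton $\D_{1/2}$.

In particular, $\D_{1/2}$ obeys the hyperlight-likeness condition that $M_{(A}{}^CM_{B)C}$ be pure trace. This agrees with \cite{Siegel} and corrects the statement in \cite{EST} that the condition fails for $D>4$. We define
\begin{equation}
\widehat\F_{[P]}=\Omega_P(L_{-\epsilon_0}\oplus S)\ ,\qquad\F=\D_0\oplus\D_{1/2}\subset\widehat\F_{[1]}\ .
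\end{equation}

\begin{theorem}\label{T3}
For every even $D\geq4$ and every $P\geq0$, the sector $\widehat\F_{[P]}$ contains an $L_0$-graded $\g[t]$-submodule $\E_{[P]}$ that is killed by $t^P\g[t]$ and obeys
\begin{equation}
\E_{[P]}\simeq(\D_0\oplus\D_{1/2})^{\otimes P}\qquad\text{as a $\g$-module.}
\end{equation}
\end{theorem}

\subsection{\sc Adding One Singleton at a Time}

We use two standard facts about intertwining operators. First, the dimension of a space of intertwiners is unchanged by exchanging the two arguments, and by exchanging an argument with the target while dualizing both \cite{FHL}. Since $L_k$ and $S$ are self-dual, the module structures yield non-zero intertwiners
\[
L_k\times L_k\to L_k\ ,\qquad L_k\times S\to S\ ,\qquad S\times L_k\to S\ ,\qquad S\times S\to L_k\ .
\]
Second, a non-zero intertwiner $N_1\times N_2\to N_3$ yields a non-zero intertwiner $\Omega_aN_1\times\Omega_bN_2\to\Omega_{a+b}N_3$ \cite{Li}. Adding the four components, we obtain an intertwiner
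\begin{equation}
\cY:\ \widehat\F_{[1]}\times\widehat\F_{[P-1]}\to\widehat\F_{[P]}
\end{equation}
that is non-zero on each pair of irreducible summands. For $a\in\F$ and $X\in\g$ it obeys
\begin{equation}\label{comm}
[X_n,\cY(a,z)]=z^n\cY(X_0a,z)\ ,\qquad n\in\Z\ .
\end{equation}

Start from $\E_{[0]}=\C\vac$, and suppose that $\E_{[P-1]}$ has been constructed. At fixed energy, $L_0$ is bounded below in $\widehat\F_{[P]}$. Hence
\begin{equation}
\Phi(a\otimes b)=\cY(a,1)b
\end{equation}
maps $\F\otimes\E_{[P-1]}$ into the completion of $\widehat\F_{[P]}$ by formal sums of increasing $L_0$. By \eqref{comm}, $\Phi$ commutes with $\g[t]$, which acts on $\F$ by evaluation at $t=1$.

We show that $\Phi$ is injective. The modes $X_{P-1}$ act on the first factor only, and $\D_0$ and $\D_{1/2}$ are inequivalent and irreducible. The kernel therefore has the form $(\D_0\otimes N_0)\oplus(\D_{1/2}\otimes N_{1/2})$. Fix $\sigma\in\{0,\frac12\}$. By \eqref{comm}, the set
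\[
\{b\in\widehat\F_{[P-1]}:\ \cY(a,1)b=0\ \text{ for all }a\in\D_\sigma\}
\]
is a submodule for the whole affine algebra, and it contains $N_\sigma$. If it were non-zero, it would contain one of the two inequivalent irreducible summands of $\widehat\F_{[P-1]}$. On that summand $\cY(a,z)$ would vanish for all $a\in\D_\sigma$, by $L_0$-homogeneity. It would then vanish for all descendants of $\D_\sigma$, contrary to the choice of $\cY$. So $N_\sigma=0$.

Let $\E_{[P]}$ be the span of the lowest-$L_0$ components of the energy eigenvectors in the image of $\Phi$. It is $L_0$-graded, and it is stable under $\g[t]$ because each $X_n$ is homogeneous. For $n\geq P$ the image is killed by $X_n-X_{n-1}$. Taking the lowest component of this equation shows that $X_n$ kills $\E_{[P]}$.

As a $\g$-module, $\E_{[P]}$ is the associated graded of $\F\otimes\E_{[P-1]}\simeq\F^{\otimes P}$ for a filtration by submodules that is finite at each energy. Since $\F^{\otimes P}$ is unitary, this filtration splits. Hence $\E_{[P]}\simeq\F^{\otimes P}$, which proves Theorem~\ref{T3}.

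\section{\sc Conclusions and Outlook}

The relation between spectral flow and compositeness proposed in \cite{EST} holds in every dimension $D\geq4$ and for any number of constituents. It also holds at every level, with the singleton replaced by $\D(-k)$ and the tensor product by the fusion product. At the subcritical level and for $D\geq5$, the multipletons are singled out exactly by the covariant conditions \eqref{intro}, with no reference to oscillators. Their worldsheet weights are given by \eqref{char}. Scalar and spinor singletons can be combined in every even dimension.

Several questions remain open. We have not found a BRST complex whose cohomology is $\Ph_{[P]}$. The space $\Ph_{[P]}$ is unitarizable as a representation of $\so(2,D-1)$, but we have not shown that the Hermitian form of the affine module is positive on it. For the extended model we have proved a containment, and we do not know conditions that characterize $\E_{[P]}$ when $D>4$. It would also be interesting to treat the spinning singletons in odd $D$, and to decide whether Theorem~\ref{T1} holds for the other Hermitian symmetric Lie algebras.

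\appendix

\section{\sc Derivation of the Lemmas}

\noindent{\it Derivation of Lemma~\ref{L1}.} The punctured null cone $Q_1^\circ$ is smooth and irreducible of dimension $d-1$. Its jet space $Q_P^\circ$ is an iterated affine bundle over it, so it is smooth and irreducible of dimension $P(d-1)$.

On the complement of $Q_P^\circ$ we can write $\xi(z)=z\eta(z)$. The complement is therefore a point for $P=1$, and is $Q_{P-2}\times\C^d$ for $P\geq2$, where $Q_0$ is a point. By induction on $P$, its dimension is at most $P(d-1)-(d-2)$.

Since $Q_P$ is defined by $P$ equations in $Pd$ variables, each of its components has dimension at least $P(d-1)$. Hence $Q_P$ is an irreducible complete intersection. It is Cohen--Macaulay and generically smooth, so it is reduced. This proves (a).

The group $SO(d,\C)$ is transitive on the non-zero null vectors, and $\C^\times\times SO(d,\C)$ is transitive on the non-null vectors. Orbit maps are smooth and surjective, so they are surjective on jets. This proves (b).

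For $d\geq4$ the complement of $Q_P^\circ$ has codimension at least $2$. Serre's criterion then shows that $Q_P$ is normal, and regular functions extend from $Q_P^\circ$. For $d=3$ we have $Q_1^\circ=(\C^2\setminus0)/\pm1$ with a free action. So $Q_P^\circ$ is the quotient by $\pm1$ of the complement of a codimension-two subspace of $\C^{2P}$. This proves (c).

\bigskip\noindent{\it Derivation of Lemma~\ref{L2}.} We use the quantum Drinfeld--Sokolov reduction $H$ associated with the highest root vector $x_+$. The grading of $\g$ is by $\frac12(E+J_{+-})$, and its positive part $\g_{>0}$ is spanned by $x_+$, $x_i$ and $J_{+i}$. We need three known facts.
\begin{enumerate}
\item The reduction ${\cal W}^k$ of the universal vacuum module has as its weight-one fields the currents of $\msl(2)\oplus\so(d-2)$. The $\msl(2)$ has Cartan element $E-J_{+-}$, a raising current $e$ corresponding to $x_-$, and level $k+d/2-1=\ell-1$ \cite{KW}.
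\item The $C_2$-algebra of ${\cal W}^k$ is the ring of functions on the Slodowy slice. The class of a $\g_{>0}[t]$-invariant state maps to the restriction of its symbol \cite{DSK}.
\item The functor $H$ is exact on category $\mathcal O$, and $H(L_k)\neq0$ for $k\notin\Z_{\geq0}$ \cite{Ara}. So $H(L_k)$ is a non-zero quotient of ${\cal W}^k$.
\end{enumerate}

States killed by $\g_{>0}[t]$ are BRST closed, and taking their classes is a homomorphism of vertex algebras. Both $u\vac$ and $q_0\vac$ are of this type. The class of $u\vac$ is a non-zero multiple of the vacuum, since this is the constraint imposed by the reduction.

In ${\cal W}^k$, the class of $q_0\vac$ has conformal weight $2-1=1$ and charge $2$ under $E-J_{+-}$. By fact 1 it equals $c\,e$ for a constant $c$. On the Slodowy slice, $x_+$ is a non-zero constant, $x_i=0$, and $x_-$ is a coordinate. Hence $2x_+x_-+x_ix_i$ does not vanish there, and $c\neq0$ by fact 2.

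Now suppose $\beta u^n\vac=0$ in $L_k$. Taking classes, we find that $\beta$, with $q_a$ replaced by $c\,e_{-1-a}$, kills the vacuum of $H(L_k)$. By fact 3, the $\msl(2)$ currents generate from this vacuum a non-zero quotient of the universal level $\ell-1$ vacuum module. Every such quotient maps onto $L_{\ell-1}(\msl(2))$. The ideal $\mb_P$ is homogeneous, so the factor $c$ is irrelevant, and $\beta\in\mb_P$.

\end{document}
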